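# All solutions of the Liouville–Gel'fand problem on annuli and discs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine every solution of $\Delta u+\lambda|w|^le^u=0$ with zero boundary values on a planar annulus or on the unit disc, for every $\lambda>0$. No symmetry or mass bound is assumed. Up to rotation, the non-radial solutions form one explicit curve for each admissible integer $k$. This curve joins the $k$-th symmetry-breaking point of the radial branch to blow-up at a regular $k$-gon. It has no folds or secondary bifurcations, and its Morse index is $2k-1$. We obtain the exact number of solutions for all $\lambda$ and prove the regular-polygon conjecture of Grossi and Takahashi.

## 1. Introduction

We study
$$\Delta u+\lambda|w|^le^u=0\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,\qquad \lambda>0. \tag{1.1}$$
Here $\Omega\subset\mathbb C$ is either an annulus $\{a<|w|<1\}$, with $l\in\mathbb R$, or the unit disc, with $l>-2$. Solutions are taken in $H_0^1\cap L^\infty$. The *mass* of $u$ is $\lambda\int_\Omega|w|^le^u$. A non-radial solution has *mode* $k$ if its least angular period is $2\pi/k$.

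There is $\lambda_*>0$ such that (1.1) has two radial solutions (a lower and an upper one) for $\lambda<\lambda_*$, one for $\lambda=\lambda_*$, and none for $\lambda>\lambda_*$. The problem is to find the non-radial solutions.

### Previous results

*The annulus, $l=0$.* Lin [12] found infinitely many symmetry-breaking bifurcation points, and Dancer [4] showed that the bifurcating branches are unbounded. Nagasaki and Suzuki [15] constructed large solutions of every mode. Del Pino, Kowalczyk and Musso [5] constructed solutions that blow up at any prescribed number of points as $\lambda\to0$.

The bifurcating branches were expected to connect to these blow-up solutions, and Kan [11] studied this question for small $a$. Grossi and Takahashi [8] proved that two blow-up points must be antipodal. They conjectured that $m$ blow-up points always form a regular $m$-gon.

*The disc, $l>0$.* Miyamoto [14] found the symmetry-breaking points and unbounded branches issuing from them. Tanaka [17] proved symmetry breaking for the one-dimensional analogue. Recently Chen, Li, Li and Wei [3] showed that, for *sufficiently small* $\lambda$, there are exactly $\lceil l/2\rceil+2$ solutions up to rotation, all nondegenerate up to rotation.

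To my knowledge, the full solution set was not known on an annulus even for small $\lambda$, nor on the disc with $l>0$ for general $\lambda$.

### New results

Put $\beta=1+l/2$. We define a set $I$ of admissible modes and thresholds $\lambda_k$ for $k\in I$.

* **Disc.** $I=\{k\in\mathbb Z:1\le k<\beta\}$ and $\lambda_k=2(\beta^2-k^2)$.
* **Annulus.** $I=\{1,2,\dots\}$ and $\lambda_k=2S^2/(h\cosh\xi_0)^2$. Here $h=\log(1/a)$, $S=\xi_0+\xi_1$, and $(\xi_0,\xi_1)$ is the unique positive solution of
$$\cosh\xi_0=a^\beta\cosh\xi_1,\qquad \sum_{j=0,1}\operatorname{artanh}\frac{kh\coth\xi_j}{S}=kh .$$

We have $\lambda_*>\lambda_1>\lambda_2>\cdots$, and $\lambda_k\to0$ on the annulus (§2.1).

**Theorem 1.**

1. Problem (1.1) has a solution of mode $k$ if and only if $k\in I$ and $\lambda<\lambda_k$. This solution $u_{k,\lambda}$ is unique up to rotation, and its symmetry group is dihedral of order $2k$. Hence for $\lambda<\lambda_*$ the number of solutions up to rotation is exactly
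$$2+\#\{k\in I:\lambda<\lambda_k\}.$$
2. The curve $\lambda\mapsto u_{k,\lambda}$ is analytic, and it converges to the upper radial solution as $\lambda\uparrow\lambda_k$. Its mass is larger than $8\pi k$ and tends to $8\pi k$ as $\lambda\downarrow0$.
3. The kernel of the linearization at $u_{k,\lambda}$ is spanned by the angular derivative of $u_{k,\lambda}$. The Morse index is $2k-1$.

**Theorem 2.** Up to rotation, $u=u_{k,\lambda}$ is given as follows.

*On the disc*, put $b=\sqrt{\beta^2-\lambda/2}$, $t=\sqrt{(b-k)/(b+k)}$ and $J=k\frac{1+tw^k}{1-tw^k}$. Then
$$e^{-u/2}=\frac{(\beta+b)|\beta-J|^2+(\beta-b)|w|^{2\beta}|\beta+J|^2}{2\beta(\beta^2-k^2)}. \tag{1.2}$$

*On the annulus*, let $\wp,\zeta,\sigma$ be the Weierstrass functions of the lattice $2\pi\mathbb Z+i\omega\mathbb Z$, and put
$$K(z)=e^{2\zeta(i\tau)z}\,\frac{\sigma(z-i\tau)}{\sigma(z+i\tau)}. \tag{1.3}$$
There is a unique $(\omega,\tau,s_0,s_1)$ with $0<\tau<s_j<\omega-\tau$ such that
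$$s_0+s_1=2kh,\qquad \wp(is_j)-\wp(i\tau)=\frac{\lambda a^{2\beta j}}{8k^2}\quad(j=0,1),\qquad K(is_0)K(is_1)=1 .$$
With $K_0=K(i\omega+is_1)$ and $Z=-ik\log w+i(\omega-s_0)/2$,
$$\lambda|w|^{2\beta}e^{u}=\frac{8k^2K_0|K'(Z)|^2}{(K_0+|K(Z)|^2)^2}.$$

**Corollary 3.** Let $u_n$ solve (1.1) on an annulus with $\lambda=\lambda^{(n)}$. Suppose that
$$\lambda^{(n)}|w|^le^{u_n}\rightharpoonup8\pi\sum_{i=1}^m\delta_{a_i}\quad\text{on }\overline\Omega,$$
with $m\ge1$ distinct points $a_i$. Then the $a_i$ are the vertices of a regular $m$-gon centred at $0$. Moreover, $u_n$ is a rotation of $u_{m,\lambda^{(n)}}$ for large $n$.

The case $l=0$ proves the Grossi–Takahashi conjecture.

### Method

A solution determines a Hill operator with holomorphic potential. The Dirichlet condition says that reflection in each boundary circle is a Darboux transformation of this operator. On an annulus, the two reflections produce a second monodromy that commutes with the usual one. The central step (§3) is a positivity argument and a count of zeros, which show that the spectral curve has genus at most one.

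That commuting monodromies force finite genus is an idea from Hitchin [9] and Gesztesy–Weikard [7]. The passage from one gap to $\wp$ follows Hochstadt [10]. On the disc the problem reduces to the stationary Benjamin–Ono equation, and we adapt the argument of Amick and Toland [1].

Related tools appear elsewhere: Lamé equations for Liouville equations on tori [2], monodromy-free operators for the point-vortex limit on the disc [3], and boundary values of the Schwarzian for a Robin problem [6]. Classical identities for elliptic functions are taken from [18].

## 2. Preliminaries

Write $w=e^{iz}$, $z=x+iy$, and $v=u+\log\lambda-2\beta y$. Then $v$ is $2\pi$-periodic in $x$ and
$$\Delta v+e^v=0,\qquad e^v=8E_j\ \text{ on }y=y_j. \tag{2.1}$$
For the annulus, $y_0=0$, $y_1=h$, $E_0=\lambda/8$ and $E_1=a^{2\beta}E_0$. For the disc the domain is $y\ge0$ and only $j=0$ occurs. The function $v$ is real analytic up to the boundary. The mass is the integral of $e^v$ over $0\le x\le 2\pi$.

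### 2.1 Radial solutions

Radial solutions have the form $e^v=2\mu^2\operatorname{sech}^2(\mu y-\xi_0)$ with $\mu>0$, and $\lambda=2\mu^2\operatorname{sech}^2\xi_0$. On the disc $\mu=\beta$, and the upper branch is $\xi_0>0$.

On the annulus put $\xi_1=\mu h-\xi_0$. The radial solutions form the curve
$$\cosh\xi_0=a^\beta\cosh\xi_1,\qquad S=\xi_0+\xi_1>0,$$
and $\lambda\to0$ at both of its ends. Suppose $\xi_0\le\xi_1$; the other case is symmetric. Then
$$\frac12\frac{d\log\lambda}{d\xi_0}=\frac{1+\tanh\xi_0\coth\xi_1}{S}-\tanh\xi_0 .$$
This is positive for $\xi_0\le0$. For $\xi_0>0$ it has the sign of the decreasing function $\coth\xi_0+\coth\xi_1-S$. So $\lambda$ has a single maximum $\lambda_*$. The upper branch is given by $\xi_j>0$ and $\coth\xi_0+\coth\xi_1<S$.

Consider $H=-\partial_y^2-e^v$ with Dirichlet conditions. The solution $\tanh(\mu y-\xi_0)$ of $H\phi=0$ has only one zero, so $H$ has at most one nonpositive eigenvalue. The functions $e^{\pm\nu y}(\mu\tanh(\mu y-\xi_0)\mp\nu)$ solve $H\phi=-\nu^2\phi$. Hence on the upper branch this eigenvalue is $-\nu^2$, where
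$$\nu=\beta\tanh\xi_0\ \ \text{(disc)},\qquad \frac1\nu\sum_j\operatorname{artanh}\frac{\nu\coth\xi_j}{\mu}=h\ \ \text{(annulus)}. \tag{2.2}$$

The left side of the last equation increases in $\nu$ and decreases in $S$. So, as $\lambda$ decreases from $\lambda_*$ to $0$, $\nu$ increases strictly from $0$ to $\beta$ (disc) or to $\infty$ (annulus). The threshold $\lambda_k$ is the value at which $\nu=k$.

By separation of variables, the upper radial solution has Morse index $\#\{n\in\mathbb Z:|n|<\nu\}$. It is degenerate only at the $\lambda_k$, where the kernel has the form $\operatorname{span}\{\phi(y)\cos kx,\ \phi(y)\sin kx\}$.

### 2.2 The holomorphic potential

Put
$$W=e^{-v/2},\qquad P=W_{zz}/W=\tfrac14v_z^2-\tfrac12v_{zz},\qquad q_j(x)=\tfrac14v_y(x,y_j).$$
Since $v_{z\bar z}=-e^v/4$, the function $P$ is holomorphic. On $y=y_j$ we have $v_z=-2iq_j$ and $v_{zz}=2E_j-2iq_j'$. Therefore
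$$P=iq_j'-q_j^2-E_j,\qquad W_z=iq_jW\qquad\text{on }y=y_j. \tag{2.3}$$

**Lemma 2.1.** The solution $v$ is determined by, and depends continuously on, $(P,E_0,q_0(0))$. It is radial if and only if $P$ is constant. A nonconstant $P$ has at most one representation $iq'-q^2-E$ on a given horizontal line with $q$ a real function and $E$ a real constant. In particular, a nonconstant $P$ determines $v$.

*Proof.* The functions $W,W_z,W_{\bar z},W_{z\bar z}$ satisfy a closed linear first-order system with coefficients $P,\bar P$. Also $WW_{z\bar z}-|W_z|^2=1/8$. With (2.3), this gives the first claim.

If $P$ is constant, then $q_0'=\operatorname{Im}P$ is constant, hence zero by periodicity. So $v$ is radial. The converse is clear.

Finally, $\operatorname{Im}P$ determines $q$ up to a constant $C$. If $q$ is nonconstant, then $(q+C)^2-q^2$ is constant only for $C=0$. ∎

## 3. On the annulus the potential is a Lamé potential

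**Proposition 3.1.** If $P$ is nonconstant, then $P=2\wp(z-z_0)-c$. Here $c\in\mathbb R$, and $\wp$ is a possibly degenerate Weierstrass function with real invariants.

### Step 1. Two commuting monodromies

For $E\in\mathbb C$, let $V_E$ be the two-dimensional space of holomorphic solutions of
$$\psi''=(P+E)\psi$$
on the strip $0\le y\le h$. Let $V_E^*=\{\bar\psi:\psi\in V_{\bar E}\}$. This is the space of antiholomorphic solutions of $\chi_{xx}=(\bar P+E)\chi$.

By (2.3), on the line $y=y_j$,
$$\partial_x^2-P-E_j=(\partial_x+iq_j)(\partial_x-iq_j),\qquad \partial_x^2-\bar P-E_j=(\partial_x-iq_j)(\partial_x+iq_j).$$
We can therefore define $A_j:V_E\to V_E^*$ and $B_j:V_E^*\to V_E$ by requiring
$$A_j\psi=(\partial_x-iq_j)\psi,\qquad B_j\chi=(\partial_x+iq_j)\chi\qquad\text{on }y=y_j .$$
Both $B_jA_j$ and $A_jB_j$ equal $E-E_j$. In Cauchy data at a point of that line,
$$A_j,\ B_j=\begin{pmatrix}\mp iq_j&1\\E-E_j-q_j^2&\mp iq_j\end{pmatrix}. \tag{3.1}$$

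On $V_E$ define
$$N\psi=\psi(\cdot+2\pi),\qquad M=B_0A_1 .$$
These operators commute, $\det N=1$, and $\det M=(E-E_0)(E-E_1)$. Their matrices in the Cauchy data $(\psi(z),\psi'(z))$ are entire in $E$. So are the discriminants
$$d_N=(\operatorname{tr}N)^2-4,\qquad d_M=(\operatorname{tr}M)^2-4\det M .$$
Both $A_0$ and complex conjugation commute with translation by $2\pi$. Hence $\operatorname{tr}N$ is real for real $E$.

### Step 2. The value $E=0$

For $\psi\in V_0$ we have $\partial_z(W\psi'-W_z\psi)=0$, so $W\psi'-W_z\psi$ is antiholomorphic. By (2.3) it equals $(8E_j)^{-1/2}A_j\psi$ on $y=y_j$, and hence everywhere. Thus
$$A_1=\sqrt{E_1/E_0}\,A_0\ \text{ on }V_0,\qquad M(0)=-\sqrt{E_0E_1}\,\mathrm{Id}. \tag{3.2}$$
In particular, $d=d_M/E^2$ is entire.

### Step 3. The total number of zeros of $d$

Write $E=p^2$ and $\Sigma=\begin{pmatrix}0&1\\1&0\end{pmatrix}$, and use the variables $(\psi,\psi'/p)$. By the usual Volterra estimate, the transfer matrix along a segment $[z,z+\ell]$ is
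$$e^{p\ell\Sigma}+O\big(e^{|\operatorname{Re}p\ell|}/|p|\big).$$
The matrices (3.1) become $p\Sigma+O(1)$. The transfer from $0$ to $ih$ in $V_E$ and the transfer from $ih$ to $0$ in $V_E^*$ both have leading term $e^{ihp\Sigma}$. Therefore
$$N=e^{2\pi p\Sigma}+O\Big(\frac{e^{2\pi|\operatorname{Re}p|}}{|p|}\Big),\qquad \frac ME=e^{2ihp\Sigma}+O\Big(\frac{e^{2h|\operatorname{Im}p|}}{|p|}\Big). \tag{3.3}$$
It follows that $d=-4\sin^2(2hp)+O(e^{4h|\operatorname{Im}p|}/|p|)$. By Rouché's theorem, for large $n$,
$$d\text{ has exactly }2n+1\text{ zeros in }|E|<R_n:=\big((n+\tfrac12)\pi/2h\big)^2, \tag{3.4}$$
counted with multiplicity.

### Step 4. At most three of these zeros satisfy $d_N=0$

The space $V_{E_j}$ contains the solution with values $\exp(i\int q_j)$ on $y=y_j$. Its multiplier has modulus one, so $|\operatorname{tr}N(E_j)|\le2$. On the other hand, $\operatorname{tr}N\to+\infty$ as $E\to+\infty$. Hence there is $E_*\ge\max(E_0,E_1)$ with $\operatorname{tr}N(E_*)=2$ and $\operatorname{tr}N>2$ on $(E_*,\infty)$.

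For $E>E_*$ choose $\psi\ne0$ with $N\psi=e^{2\pi\gamma}\psi$, where $\gamma=\gamma(E)>0$. This eigenvalue is simple. Hence $M\psi=\rho\psi$, with $\rho$ continuous in $E$.

Simplicity also gives $\overline{A_j\psi}=b_j\psi$ for some constants $b_j$. Equivalently, $B_j\bar\psi=b_j\psi$. It follows that $|b_j|^2=E-E_j$ and $\rho=b_0\bar b_1$. So $|\rho|^2=\det M$, the other eigenvalue of $M$ is $\bar\rho$, and
$$d_M=-4(\operatorname{Im}\rho)^2\le0\qquad(E>E_*). \tag{3.5}$$

**Lemma 3.2.** For $E>E_*$ we have $\rho e^{-2ih\gamma}\notin(-\infty,0]$.

*Proof.* Write $\psi=e^{\gamma z}\varphi$ and $A_0\psi=e^{\gamma\bar z}\chi$. Here $\varphi$ is holomorphic, $\chi$ is antiholomorphic, and both are $2\pi$-periodic.

We have $A_j\psi=r_jA_0\psi$, with $r_0=1$ and $r_1=\rho/(E-E_0)$. Hence
$$(\partial_x+\gamma-iq_j)\varphi=r_je^{-2i\gamma y_j}\chi\qquad\text{on }y=y_j .$$
Multiply by $\bar\varphi$ and integrate over a period. Call the result $I_j$. The left side gives
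$$\operatorname{Re}I_j=\gamma\int_{y=y_j}|\varphi|^2dx>0 .$$
On the right side, $\bar\varphi\chi$ is antiholomorphic and periodic, so its integral is the same on both lines. Thus $r_1e^{-2ih\gamma}=I_1/I_0$. A quotient of two numbers in the open right half-plane does not lie in $(-\infty,0]$. ∎

By the lemma,
$$\vartheta(E)=2h\gamma+\operatorname{Arg}(\rho e^{-2ih\gamma})$$
is a continuous argument of $\rho$ on $(E_*,\infty)$. As $E\downarrow E_*$ we have $\gamma\to0$, so $\limsup\vartheta\le\pi$. As $E\to+\infty$, (3.3) gives $\gamma=p+o(1)$, and the eigenvector of $N$ tends to $(1,1)$. Hence $\rho=E(e^{2ihp}+o(1))$ and $\vartheta=2hp+o(1)$.

For large $n$, the function $\vartheta$ therefore takes each of the values $2\pi,3\pi,\dots,n\pi$ on $(E_*,R_n)$. By (3.5), this gives $n-1$ zeros of $d$, each of order at least two. At these points $d_N\ne0$.

By (3.4), the zeros of $d$ lying in $\{d_N=0\}$ have total multiplicity at most
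$$(2n+1)-2(n-1)=3.$$
Let $R$ be the monic polynomial with exactly these zeros and multiplicities. Then $\deg R\le3$. Also $R$ is real, because $d$ and $d_N$ are real on $\mathbb R$.

### Step 5. Proof of Proposition 3.1

Let $N_{12}(z,E)$ and $M_{12}(z,E)$ be the upper right entries of $N$ and $M$ in Cauchy data at $z$. Commuting traceless $2\times2$ matrices are linearly dependent. Hence
$$\Gamma(z,E):=\frac{N_{12}^2}{d_N}=\frac{(M_{12}/E)^2}{d}. \tag{3.6}$$
By (3.2), $M_{12}/E$ is entire. So $Q=4R\Gamma$ is entire in $E$: use the first expression where $d_N\neq0$ and the second where $d_N=0$.

By (3.3), $4E\Gamma\to1$ on the circles $|p|=(2n+1)/4$. Therefore $Q(z,\cdot)$ is a monic polynomial of degree $\deg R-1\le2$.

Where $d_N\ne0$, the function $g=N_{12}/\sqrt{d_N}$ is the product of two Floquet solutions with Wronskian $\pm1$. Hence
$$g'^2-2gg''+4(P+E)g^2=1. \tag{3.7}$$

By (3.6), $Q(z,\cdot)/Q(z',\cdot)$ is the square of a meromorphic function for all $z,z'$. Suppose some $Q(z',\cdot)$ has no multiple root. Then every $Q(z,\cdot)$ has the same roots, so $g$ is independent of $z$. By (3.7), $P$ is constant, contrary to assumption.

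Thus $\deg R=3$ and $Q=(E-f(z))^2$ with $f$ holomorphic. Now (3.7) reads
$$f'^2+2(E-f)f''+4(P+E)(E-f)^2=4R(E).$$
Let $3c\in\mathbb R$ be the sum of the roots of $R$. Setting $E=f$, and comparing coefficients of $E^2$, we get
$$f'^2=4R(f),\qquad P=2f-3c. \tag{3.8}$$
Hence $f=\wp(z-z_0)+c$ with real invariants. ∎

## 4. Reduction to four real equations

If $v$ has mode $k$, replace it by $v(z/k)-2\log k$. This replaces $(h,E_j,\nu)$ by $(kh,E_j/k^2,\nu/k)$. So in §§4–5 it suffices to treat mode $1$, for arbitrary $h,E_0,E_1>0$.

For the lattice $2\pi\mathbb Z+i\omega\mathbb Z$ and $0<\tau<\omega/2$, put
$$\mathcal E(s)=\wp(is)-\wp(i\tau),\qquad G(s)=\log K(is).$$
The function $G$ is real on $(\tau,\omega-\tau)$.

**Proposition 4.1.** Solutions of (2.1) of mode $1$, modulo translation in $x$, correspond bijectively to quadruples $(\omega,\tau,s_0,s_1)$ with $0<\tau<s_j<\omega-\tau$ and
$$s_0+s_1=2h,\qquad \mathcal E(s_0)=E_0,\qquad \mathcal E(s_1)=E_1, \tag{4.1}$$
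$$G(s_0)+G(s_1)=0. \tag{4.2}$$
After translating the strip to $(\omega-s_0)/2\le y\le(\omega+s_1)/2$, the solution is
$$e^v=\frac{8K_0|K'|^2}{(K_0+|K|^2)^2},\qquad K_0=K(i\omega+is_1)>0. \tag{4.3}$$

*Proof.* Let $v$ have mode $1$. Translate $z$ so that $P=2\wp(z)-c$ on the pole-free strip $y_0\le y\le y_1=y_0+h$.

The period group $\Lambda$ of $\wp$ is invariant under conjugation, and $\Lambda\cap\mathbb R=2\pi\mathbb Z$ by Lemma 2.1. So $\Lambda$ is one of
$$2\pi\mathbb Z\ \ (\text{put }\omega=\infty),\qquad 2\pi\mathbb Z+(\pi+i\omega/2)\mathbb Z,\qquad 2\pi\mathbb Z+i\omega\mathbb Z .$$
In each case $\wp(it)$ is real and even, and it increases strictly from $-\infty$ on $(0,\omega/2)$.

We use Hermite's functions
$$\psi_\alpha(z)=\frac{\sigma(z+\alpha)}{\sigma(z)\sigma(\alpha)}e^{-\zeta(\alpha)z},\qquad \psi_\alpha''=(2\wp+\wp(\alpha))\psi_\alpha .$$

*The boundary values.* We have $2iy_j\notin\Lambda$. Otherwise $P$ would be real on $y=y_j$, so $q_j$ and $P$ would be constant.

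On $y=y_j$ we have $z-2iy_j=\bar z$, so $\psi_{-2iy_j}$ has constant modulus there. Its logarithmic derivative is purely imaginary and gives a representation of $P$ of the form (2.3). By Lemma 2.1,
$$iq_j=\zeta(\bar z)-\zeta(z)+\zeta(2iy_j),\qquad E_j=c+\wp(2iy_j). \tag{4.4}$$
Since $E_j>0$, there is a unique $\tau\in(0,\omega/2)$ with $\wp(i\tau)=-c$. Define $\mathcal E$ and $K$ by the same formulas for all three types of $\Lambda$, and put $\psi_\pm=\psi_{\pm i\tau}$. Then $\psi_\pm\in V_0$, $K=-\psi_-/\psi_+$, and $\mathcal E(2y_j)=E_j$.

*The matching condition.* Apply the identity
$$\zeta(a_1)+\zeta(a_2)+\zeta(a_3)-\zeta(a_1+a_2+a_3)=\frac{\sigma(a_1+a_2)\sigma(a_2+a_3)\sigma(a_3+a_1)}{\sigma(a_1)\sigma(a_2)\sigma(a_3)\sigma(a_1+a_2+a_3)}$$
to $(\pm i\tau,2iy_j,\bar z)$. It gives
$$(\partial_x-iq_j)\psi_\pm(z)=-\psi_\pm(2iy_j)\,\psi_\pm(\bar z)\qquad\text{on }y=y_j. \tag{4.5}$$
So (3.2) implies
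$$K(2iy_0)=K(2iy_1). \tag{4.6}$$

*The type of the lattice.* The addition formula for $\zeta$ gives
$$\frac{d}{dt}\log K(it)=\frac{\mathcal E'(\tau)}{\mathcal E(t)}. \tag{4.7}$$
Thus $|K(it)|$ is strictly increasing on each component of $\{t\in\mathbb R:\mathcal E(t)>0\}$. By (4.6), $2y_0$ and $2y_1$ lie in different components. So the strip contains a line $y=t/2$ with $it\in\Lambda$.

For the first two types of $\Lambda$, every such line contains poles of $\wp$. Hence $\Lambda$ is rectangular, and after a lattice translation $0<y_0<\omega/2<y_1<\omega$.

Write $2y_0=\omega-s_0$ and $2y_1=\omega+s_1$. Then (4.1) holds. Since $K(-z)=1/K(z)$ and $K(z+i\omega)/K(z)$ is a positive constant, (4.6) is equivalent to (4.2). The quadruple determines $P$, and hence $v$, up to real translation.

*The converse.* Given a solution of (4.1)–(4.2), define $v$ by (4.3). By Liouville's formula, $\Delta v+e^v=0$. The function $W=e^{-v/2}$ is a constant multiple of $K_0|\psi_+|^2+|\psi_-|^2$. It is $2\pi$-periodic because the multipliers of $\psi_\pm$ have modulus one. Its potential is $2\wp+\wp(i\tau)$.

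Define $q_j$ by (4.4). By (4.5) and (4.6), on $y=y_j$,
$$\partial_x\big(K_0|\psi_+|^2+|\psi_-|^2\big)=-2\operatorname{Re}\Big[\big(K_0\psi_+(2iy_j)+\psi_-(2iy_j)\big)\psi_+(\bar z)\psi_-(\bar z)\Big]=0 .$$
So $v$ is constant on both boundary lines. By (4.4), the boundary values of $e^v$ are $8\mathcal E(s_j)=8E_j$. ∎

Since $K$ is real on the imaginary axis, the solution (4.3) is even in $x$.

## 5. Solving the four equations

The system is symmetric in $j$, so assume $E_0\le E_1$. When $\lambda=8E_0$ varies, we keep $h$ and $E_1/E_0$ fixed.

Put $\kappa(s)=i\zeta(is)+s\zeta(\pi)/\pi$. This function is odd, and
$$\kappa'(s)=-\sum_{n\in\mathbb Z}\frac1{4\sinh^2((s+n\omega)/2)},\qquad \kappa(\omega-s)=1-\kappa(s).$$
On $(0,\omega)$ the derivative $\kappa'$ is negative, strictly concave and symmetric about $\omega/2$. We also allow $\omega=\infty$, where $\kappa=\frac12\coth(s/2)$. In terms of $\kappa$,
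$$\mathcal E(s)=\kappa'(s)-\kappa'(\tau),\qquad G(s)=2s\kappa(\tau)-\int_{s-\tau}^{s+\tau}\kappa .$$

Since $\kappa(\tau)>\frac12$,
$$G(s)+G(\omega-s)=2\omega\kappa(\tau)-2\tau>0. \tag{5.1}$$
By (4.7), $G$ is increasing. So (4.2) forces $s_1<\omega-s_0$, that is, $\omega>2h$.

For $\omega\in(2h,\infty]$, the function $\kappa'(s)-\kappa'(2h-s)$ has positive derivative on $(0,2h)$ and maps this interval onto $\mathbb R$. Hence (4.1) determines $s_0\le h\le s_1$, and then $\tau$, uniquely. They depend analytically on $(e^{-\omega},\lambda)$. It remains to solve the single equation
$$\Phi(\omega):=G(s_0)+G(s_1)=0 .$$

**Lemma 5.1.** $\Phi'(\omega)\ne0$ for all $\omega\in(2h,\infty)$.

*Proof.* Regard $\tau,s_0,s_1$ as functions of $\omega$. A dot denotes differentiation in $\omega$ at fixed $s\in\mathbb C$. Put
$$L(s)=\sum_j\Big(2s_j\kappa(s)-\int_{s_j-s}^{s_j+s}\kappa\Big),\qquad\text{so that}\qquad e^{L(s)}=\prod_je^{2is_j\zeta(is)}\frac{\sigma(is_j-is)}{\sigma(is_j+is)} .$$
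Then $\Phi=L(\tau)$.

Both $e^L$ and $\mathcal E$ have periods $\omega$ and $2\pi i$. Under $s\mapsto s+\omega$, the functions $\dot L$ and $\dot{\mathcal E}$ change by $-L'$ and $-\mathcal E'$. Hence
$$D=\dot L\,\mathcal E'-L'\dot{\mathcal E}$$
is elliptic.

A zero $s_*(\omega)$ of one of the four $\sigma$-factors contributes at most a simple pole to $D$, with residue $\pm\frac{d}{d\omega}\mathcal E(s_*)$. This residue vanishes because $\mathcal E(s_*)$ is $E_0$ or $E_1$. At $s=0$ we have $L=4h/s+O(s)$ and $\mathcal E=-s^{-2}+O(1)$, so $D=O(s^{-2})$. Therefore $D$ is an affine function of $\mathcal E$.

Since $\mathcal E(\tau)=0$ for all $\omega$, we have $D(\tau)=\mathcal E'(\tau)\Phi'(\omega)$. Suppose that $\Phi'(\omega)=0$. Then $D=-m\mathcal E$ for some $m\in\mathbb R$.

Let $\varpi_1=i\pi$, $\varpi_2=i\pi+\omega/2$, $\varpi_3=\omega/2$ be the half-periods, and put $e_i=\mathcal E(\varpi_i)$. Then $e_1>e_2>e_3>0$. Evaluating $D$ at $\varpi_i$ gives
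$$L'(\varpi_i)\,\dot e_i=me_i, \tag{5.2}$$
except possibly when $i=3$ and $s_1=\omega/2$.

With nome $e^{-\omega/2}$, the theta constants satisfy
$$e_1-e_2=\theta_4^4/4,\qquad 2e_1-e_2-e_3=(\theta_3^4+\theta_4^4)/4.$$
The first expression has negative derivative in the nome, by the product formula for $\theta_4$. The second is a nonconstant power series in the nome with nonnegative coefficients. Thus
$$\dot e_1>\dot e_2,\qquad \dot e_2+\dot e_3>2\dot e_1. \tag{5.3}$$

Next, $L'(s)=\sum_j\big(2s_j\kappa'(s)-\kappa(s+s_j)+\kappa(s-s_j)\big)$. The half-period formula for $\wp$ gives
$$L'(\varpi_i)=\sum_j\int_{-s_j}^{s_j}\big(e_i-\mathcal E(\varpi_i+t)\big)dt=\prod_{n\ne i}(e_i-e_n)\sum_j\int_{-s_j}^{s_j}\frac{dt}{e_i-\mathcal E(t)}. \tag{5.4}$$
This holds for $i=1,2$, and for $i=3$ if $s_1<\omega/2$.

Since $\mathcal E\le e_3$ on $\mathbb R$, we get $L'(\varpi_1)>0>L'(\varpi_2)$. Then (5.2) and the first inequality in (5.3) give $m>0$ and $\dot e_1>0>\dot e_2$. We claim that $\dot e_3<-\dot e_2$. There are three cases.

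* **$s_1<\omega/2$.** By (5.4), $L'(\varpi_3)>|L'(\varpi_2)|$. Since $0<e_3<e_2$, the claim follows from (5.2).
* **$s_1=\omega/2$.** We always have $e_3\ge E_1$, and equality holds at this $\omega$. So $\dot e_3=0$.
* **$s_1>\omega/2$.** Put $T(s)=2s\kappa'(\omega/2)-\kappa(\omega/2+s)+\kappa(\omega/2-s)$. It increases on $(0,\omega/2)$, and $s_0<\omega-s_1<\omega/2$. Therefore
$$L'(\varpi_3)=T(s_0)+T(s_1)<T(\omega-s_1)+T(s_1)=2\omega\kappa'(\omega/2)-2<0 .$$
By (5.2), $\dot e_3<0$.

In every case $\dot e_2+\dot e_3<0<2\dot e_1$. This contradicts (5.3). ∎

**Lemma 5.2.** Let $\omega\downarrow2h$ along a sequence, with $\lambda$ bounded. If $\tau\to0$, then $\Phi\to+\infty$. For fixed $\lambda$, we have $\Phi>0$ near $\omega=2h$.

*Proof.* Put $\delta=\omega-2h$, so that $\omega-s_1=s_0+\delta$. By (5.1) and (4.7),
$$\Phi=2\omega\kappa(\tau)-2\tau-\int_{s_0}^{s_0+\delta}\frac{\mathcal E'(\tau)}{\mathcal E(s)}\,ds .$$
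The values of $\mathcal E$ at the endpoints are $E_0$ and $E_1$, and $\mathcal E\ge E_0$ between them. Uniformly on $(0,3h/2]$ we have $\kappa'=-s^{-2}+O(1)$ and $\kappa''=2s^{-3}+O(1)$.

Suppose $\tau\to0$. Since the $E_j$ are bounded, both endpoints are $\tau(1+o(1))$. So $\mathcal E'(\tau)/\mathcal E'(s)\to1$ on the interval, and the integral tends to $\log(E_1/E_0)$. Since $\kappa(\tau)\to\infty$, we get $\Phi\to\infty$.

Suppose instead that $\lambda$ is fixed and $\tau\to\tau_0>0$. Then the integral tends to $0$. Also $\tau_0<h$, because $\kappa'(\tau)\le\kappa'(\omega/2)-E_0$. So $\Phi\to4h\kappa(\tau_0)-2\tau_0>0$. ∎

**Lemma 5.3.** $\Phi(\infty)$ has the sign of $\lambda-\lambda_1$.

*Proof.* For $\omega=\infty$ we have $\kappa'=\frac14-\kappa^2$. Put $\mu=2\kappa(\tau)$, and define $\xi_j>0$ by $2\kappa(s_j)=\mu\tanh\xi_j$. Then (4.1) becomes
$$8E_j=2\mu^2\operatorname{sech}^2\xi_j,\qquad \sum_j\operatorname{artanh}\frac{\coth\xi_j}{\mu}=h .$$
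Moreover $G(s_j)=\mu s_j-2\xi_j$, so $\Phi(\infty)=2(\mu h-\xi_0-\xi_1)$.

The ratio $\cosh\xi_0/\cosh\xi_1$ is fixed. As $\xi_0$ and $\xi_1$ increase, $\mu$ decreases, so both $\lambda$ and $\Phi(\infty)$ decrease strictly. Hence $\Phi(\infty)$ is strictly increasing in $\lambda$. It vanishes when $\mu h=\xi_0+\xi_1$. By (2.2), this is the radial solution with $\nu=1$. ∎

### Proof of Theorem 1(1),(2) and Theorem 2 for the annulus

By the three lemmas, $\Phi$ has no zero in $(2h,\infty)$ if $\lambda\ge\lambda_1$. If $\lambda<\lambda_1$, it has exactly one zero $\omega(\lambda)$, which is analytic in $\lambda$. With Proposition 4.1, this proves part (1), Theorem 2 and analyticity.

*The mass.* The periodic function $\zeta(z)-z\zeta(\pi)/\pi$ has mean $\mp i/2$ on horizontal lines with $0<\pm y<\omega$. By (4.4), $q_0$ has mean $\kappa(s_0)$ and $q_1$ has mean $-\kappa(s_1)$. So the mass over one period is
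$$4\int_0^{2\pi}(q_0-q_1)\,dx=8\pi\big(1+\kappa(s_0)-\kappa(s_0+\delta)\big)>8\pi,\qquad\delta=\omega-2h. \tag{5.5}$$

*The limit $\lambda\downarrow0$.* Suppose $\omega(\lambda)$ had a limit point in $(2h,\infty]$. Along a subsequence, (4.1) would give $s_0,s_1,\tau\to h$, and so $\Phi\to-\infty$. This is impossible, so $\delta\to0$. By Lemma 5.2, $\tau$ stays away from $0$, and therefore so does $s_0$. Thus (5.5) tends to $8\pi$. A solution of mode $k$ consists of $k$ such periods.

*The limit $\lambda\uparrow\lambda_1$.* At $\lambda=\lambda_1$ we have $\Phi>0$ on $(2h,\infty)$. For $\lambda<\lambda_1$ we have $\Phi>0$ exactly on $(2h,\omega(\lambda))$. So $\omega(\lambda)\to\infty$.

In the notation of Lemma 5.3, $P=2\wp+\wp(i\tau)$ then tends to $-\mu^2/4$ uniformly on the strip, and $q_0\to\frac\mu2\tanh\xi_0$. These are the data of the upper radial solution at $\lambda_1$. Lemma 2.1 gives the convergence. ∎

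## 6. The disc

Let $u$ be non-radial. It is continuous at $w=0$, so interior estimates on the cylinder give $v_z\to i\beta$ and $v_{zz}\to0$ as $y\to\infty$. Hence $P$ is a holomorphic function of $w$ on the closed disc, with value $-\beta^2/4$ at the centre. Primes still denote $d/dz$.

Let $F$ be holomorphic in the disc, real at the centre, and such that $\operatorname{Re}F=q_0$ on the circle. By (2.3), $P-iF'$ is real on the circle, hence constant. So $P=iF'-\beta^2/4$. Taking real parts on $y=0$ gives
$$\partial_y\operatorname{Re}F=\tfrac14(\beta^2-\lambda/2)-q_0^2 .$$
The left side has mean zero. Hence $b=\sqrt{\beta^2-\lambda/2}$ is real and positive. Put $J=F+b/2=U+iV$. Then
$$U_y=(b-U)U\qquad\text{on }y=0. \tag{6.1}$$
This is the stationary Benjamin–Ono equation.

At a boundary minimum of $U$, Hopf's lemma gives $U_y>0$. By (6.1), $U$ is positive there, and hence on the closed disc.

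The function $Y=U_x+UV=\operatorname{Re}(J'-\frac i2J^2)$ is harmonic. By (6.1) and the Cauchy–Riemann equations, $Y_y=(b-U)Y$ on $y=0$. So $Y/U$ satisfies $\operatorname{div}(U^2\nabla(Y/U))=0$ with zero normal derivative, and it is constant. Since $Y=0$ at the centre, $Y\equiv0$.

Let $J_0>0$ be the value of $J$ at the centre. We have shown that
$$J'=\tfrac i2(J^2-J_0^2). \tag{6.2}$$
The function $X=(J-J_0)/(J+J_0)$ is holomorphic, satisfies $|X|<1$ on the closed disc, and solves $wX_w=J_0X$. So $J_0=k$ is a positive integer. After a rotation, $X=tw^k$ with $0<t<1$.

By (6.2), condition (6.1) reads $|J|^2-2b\operatorname{Re}J+k^2=0$ on the circle. This is equivalent to
$$b=k\frac{1+t^2}{1-t^2}. \tag{6.3}$$
Thus $k<b<\beta$, which means $k\in I$ and $\lambda<\lambda_k$. Moreover $(k,\lambda)$ determines $P$ up to rotation. By Lemma 2.1, the solution has mode $k$ and is unique up to rotation.

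Conversely, let $k\in I$ and $\lambda<\lambda_k$, and define $J$ as in Theorem 2. By (6.2), the functions $\psi_\pm=(\beta\pm J)e^{\pm i\beta z/2}$ solve $\psi''=(iJ'-\beta^2/4)\psi$. Their Wronskian has modulus $\beta(\beta^2-k^2)$. Put
$$W=\frac{(\beta-b)|\psi_+|^2+(\beta+b)|\psi_-|^2}{2\beta(\beta^2-k^2)\sqrt\lambda}.$$
Then $WW_{z\bar z}-|W_z|^2=(\beta^2-b^2)/(4\lambda)=1/8$. So $v=-2\log W$ solves $\Delta v+e^v=0$.

On the circle, $|\beta\pm J|^2=\beta^2-k^2+2(b\pm\beta)\operatorname{Re}J$. This gives $W=\lambda^{-1/2}$ there. The corresponding $u$ is (1.2). It is bounded at the origin, so it solves (1.1).

Since $q_0$ has mean $k-b/2$, the mass is $8\pi k+4\pi(\beta-b)$. As $\lambda\uparrow\lambda_k$ we have $t\to0$, and (1.2) tends to the upper radial solution. This proves Theorem 1(1),(2) and Theorem 2 for the disc. ∎

## 7. Nondegeneracy and Morse index

Let $v$ be non-radial, and let $\phi$ be a real element of the kernel of the linearization. Then $v+\varepsilon\phi$ solves (2.1) modulo $\varepsilon^2$, with the same $E_j$.

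We repeat the constructions above modulo $\varepsilon^2$. In this section a dot denotes the coefficient of $\varepsilon$. Thus $P_\varepsilon=P+\varepsilon\dot P$, where $\dot P=\frac12(v_z\phi_z-\phi_{zz})$ is holomorphic. Identities obtained by algebra or by solving linear differential equations persist modulo $\varepsilon^2$, and so does the proof of Lemma 2.1. We check the remaining steps.

It suffices to prove that $\dot P$ is a real multiple of $P'$. Indeed, after subtracting that multiple of $v_x$ from $\phi$ we have $\dot P=0$, and the linearized Lemma 2.1 gives $\phi=0$.

**The annulus.** By (3.8) and §4, the roots of $R$ are real and simple. By the definition of $R$, they are simple zeros of $d$.

The identities (3.2), (3.5), (3.6) and (3.7) persist. For (3.5) this uses the simplicity of the eigenvalues of $N$ on $(E_*,\infty)$. So $d_\varepsilon$ is entire and real, and the three zeros perturb to the roots of a real monic cubic $R_\varepsilon$.

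At every other point, $d\neq0$ or $d_N\ne0$. Hence $Q_\varepsilon=4R_\varepsilon\Gamma_\varepsilon$ is entire in $E$ modulo $\varepsilon^2$. The estimate for $N$ in (3.3) is uniform for the potentials $P+\varepsilon\dot P$ with complex $|\varepsilon|\le1$, so it may be differentiated in $\varepsilon$. It shows that $\dot Q$ is a polynomial in $E$ of degree at most one.

For generic $z$ we have $d_N(f(z))\ne0$. Then $N_{12}(z,f(z))=0$, and (3.6) gives $\dot Q(z,f(z))=0$. Therefore $Q_\varepsilon=(E-f_\varepsilon)^2$, and (3.8) holds modulo $\varepsilon^2$.

The homogeneous linearization of $f'^2=4R(f)$ is solved only by multiples of $f'$. Hence
$$P_\varepsilon=2\wp_\varepsilon(z-z_\varepsilon)-c_\varepsilon\pmod{\varepsilon^2},$$
with a rectangular lattice and real $c_\varepsilon$. Since $\dot P$ is periodic, the real period is constant to first order.

After the rescaling of §4, the derivation of (4.4) and (4.6) shows that the perturbed quadruple satisfies (4.1)–(4.2) modulo $\varepsilon^2$. Lemma 5.1 gives $\dot\omega=0$. Then (4.1) gives $\dot\tau=\dot s_j=0$. Only a real translation remains, so $\dot P\in\mathbb RP'$.

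**The disc.** The number $b$ is unchanged. Since $Y=0$, the harmonic function $\dot Y$ satisfies $\dot Y_y=(b-U)\dot Y$ on the circle and vanishes at the centre. As before, $\dot Y=0$.

So (6.2) persists, and $w\dot X_w-k\dot X=\dot J_0\,tw^k$. This forces $\dot J_0=0$ and $\dot X=Cw^k$. Equation (6.3) gives $\operatorname{Re}C=0$. Again $\dot P\in\mathbb RP'$.

**The index.** The nullity equals one along the whole curve, so the Morse index is constant. We compute it for $\lambda$ slightly below $\lambda_k$.

Let $\mathcal S$ be the space of functions that are even and $2\pi/k$-periodic in $x$. The linearization at $u_{k,\lambda}$ preserves $\mathcal S$ and $\mathcal S^\perp$.

On $\mathcal S^\perp$, the upper radial solution at $\lambda_k$ has $2k-2$ negative eigenvalues and one zero eigenvalue (§2.1). The zero eigenvalue persists at $u_{k,\lambda}$, with eigenfunction $\partial_xu_{k,\lambda}$. So the index on $\mathcal S^\perp$ is $2k-2$.

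On $\mathcal S$, continuity of eigenvalues shows that the index $i$ is $1$ or $2$. Consider the Leray–Schauder degree on a small ball in $\mathcal S$ around the upper radial solution at $\lambda_k$. By parts (1) and (2) of Theorem 1, the solutions in this ball are as follows.

* For $\lambda$ just above $\lambda_k$: only the radial solution, with index $1$ in $\mathcal S$.
* For $\lambda$ just below $\lambda_k$: the radial solution, with index $2$ in $\mathcal S$, together with $u_{k,\lambda}$ and its rotation by $\pi/k$.

All of them are nondegenerate in $\mathcal S$. Homotopy invariance gives $-1=1+2(-1)^i$, so $i=1$. The total index is $2k-1$. This completes the proof of Theorem 1. ∎

## 8. Consequences

*Proof of Corollary 3.* The limit measure is not rotation invariant, so $u_n$ is non-radial for large $n$. The masses are bounded, so by Theorem 1(2) the modes are bounded.

Consider any subsequence of constant mode $k$. The solutions $u_{k,\lambda}$ are uniformly bounded when $\lambda$ stays away from $0$, so $\lambda^{(n)}\to0$. The masses then tend to $8\pi k$, which gives $k=m$. The set $\{a_1,\dots,a_m\}$ avoids $0$ and is invariant under rotation by $2\pi/m$. So it is a regular $m$-gon. ∎

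**The ends of the branches.** Every curve $u_{k,\lambda}$ blows up as $\lambda\downarrow0$, since its mass tends to $8\pi k>0$. On the annulus, the quantization theorem of [16, 13] states that an unbounded sequence of solutions with bounded mass concentrates, along a subsequence, at finitely many interior points with mass $8\pi$ each. By Corollary 3, the branch issuing from the $k$-th bifurcation point therefore ends in blow-up at a regular $k$-gon.

On the disc the same conclusion can be read off from (1.2). The polygon has radius $\big(\frac{\beta-k}{\beta+k}\big)^{1/(2k)}$, in agreement with [3].

**The sharp symmetry-breaking threshold.** The lower radial solution is the minimal solution and has index zero. By §2.1 and Theorem 1, for each $\lambda<\lambda_*$ there is exactly one solution of Morse index one, up to rotation. It is non-radial if and only if $1\in I$ and $\lambda<\lambda_1$.
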